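# Purity and parity vanishing for loop spaces of spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yi proved pointwise purity and parity vanishing for the IC complexes of Iwahori orbit closures in loop spaces of symmetric varieties. We prove both statements for all smooth affine spherical varieties in large characteristic, with arbitrary equivariant local systems and arbitrary tame twists of the loop space. The hypotheses on the characteristic are explicit, and they hold for symmetric varieties whenever $p\ne2$. We also prove both statements for Borel orbits in any spherical homogeneous space, in every positive characteristic. The proof needs contracting slices only along a special class of orbits.

## 1. Introduction

### 1.1 Previous results

Pointwise purity and parity vanishing of IC complexes were proved for Schubert varieties by Kazhdan and Lusztig [KL]. For Borel orbits in symmetric varieties they are due to Lusztig and Vogan [LV], with a geometric proof by Mars and Springer [MS].

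Chen and Yi proved the analogue for Iwahori orbits in the loop space of a symmetric variety $G/K$ and deduced positivity of the affine Kazhdan–Lusztig–Vogan polynomials [CY1, Theorems 3 and 4]. When $K$ is disconnected, they treat the components in the image of the loop group. In [CY2] they extended these results to the twisted spaces $\{\gamma\in G((t)):\gamma(t)\,\theta(\gamma(-t))=1\}$.

Beyond symmetric varieties, the results I know concern particular families: group compactifications [Sp2], the mirabolic case [Tr], and the type A Gaiotto categories [TY]. Brion and Joshua [BJ] proved odd vanishing for the intersection cohomology of spherical varieties themselves, which concerns $G$-orbit closures.

The extension to general spherical varieties is raised in [CY1, §1.2.5], where the obstacle is identified as the construction of contracting slices. Indeed, a non-open orbit need not have any torus in its stabilizer. For example, let $GL_1\times Sp_2\subset Sp_4$ act on isotropic flags in $V_1\oplus V_2$. For general $v_i\in V_i$, the flag $\langle v_1+v_2\rangle\subset\langle v_1,v_2\rangle$ has an orbit of codimension one, and its stabilizer has identity component $\mathbb G_a$.

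### 1.2 Setting

Let $k=\overline{\mathbb F}_p$. Let $G$ be a connected reductive group and $X$ a smooth affine spherical $G$-variety, with open $G$-orbit $X^\bullet$.

A *twist* is a compatible pair of automorphisms of $G$ and $X$, both written $\sigma$, with $\sigma^r=1$ and $p\nmid r$. Fix a primitive $r$-th root of unity $\zeta$. For an affine variety $Z$ with an action of $\sigma$, put
$$LZ(R)=\{z\in Z(R((t))):z(\zeta t)=\sigma z(t)\},$$
and define $L^+Z$ in the same way using $R[[t]]$. The case $r=1$ gives ordinary loops. The spaces of [CY2] arise from $G\times G$ acting on $G$, with $\sigma(g_1,g_2)=(\theta g_2,\theta g_1)$ and $\sigma(x)=\theta(x)^{-1}$.

Fix a $\sigma$-stable Borel subgroup $B=TU$ with $T$ also $\sigma$-stable [St, 7.5]. Let $X^\circ$ be the open $B$-orbit, and let
$$I=\{g\in L^+G:g(0)\in (B^\sigma)^\circ\}$$
be the Iwahori subgroup. A loop is *nondegenerate* if it lies in $X^\bullet(k((t)))$. If $X$ is homogeneous, every loop is nondegenerate.

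Call a spherical $G$-variety *locally linear* if every $G$-orbit contains a point $z$ such that $Bz$ is open in $Gz$, and $z$ has a $B$-stable open neighbourhood that is $B$-isomorphic to a homogeneous vector bundle $B\times^{B_z}E$, with $z=[1,0]$. We use two hypotheses.

**(H1)** There are a standard parabolic $NM$, with unipotent radical $N$ and Levi subgroup $M\supset T$, and a point $x_0\in X$ fixed by $[M,M]$, such that the stabilizer $T_0$ of $x_0$ in $T$ is smooth and $N\times T/T_0\to X$, $(n,a)\mapsto nax_0$, is an open immersion.

**(H2)** For every $\sigma'\in (T^\sigma)^\circ\sigma$, every connected component of $X^{\sigma'}$ that meets $X^\circ$ is a locally linear $(G^{\sigma'})^\circ$-variety.

These hypotheses only exclude small characteristics.

**Proposition 1.**

(a) If $X$ is homogeneous, (H1) implies (H2).

(b) Both hold for symmetric varieties when $p\neq2$, for any twist.

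(c) Let $X$ be any smooth affine spherical variety over $\mathbb C$, with a twist of finite order. Spread these data out over a finitely generated subring of $\mathbb C$. After inverting one nonzero element of that ring, every $\overline{\mathbb F}_p$-fibre satisfies (H1) and (H2).

### 1.3 New results

Sheaves are mixed $\overline{\mathbb Q}_\ell$-sheaves, defined over a finite field $\mathbb F_q$ that we enlarge freely. A complex of Frobenius modules is *pure* if its $H^i$ has weight $i$. It is *Tate* if all its eigenvalues are integer powers of $q$, up to roots of unity.

Let $\mathcal L$ be an irreducible equivariant local system on an orbit $O$, with Frobenius acting trivially on a stalk. We normalize $\mathrm{IC}(O,\mathcal L)$ to restrict to $\mathcal L$ in degree $0$. This differs from [CY1] only by a shift. Write $j_O$ for the inclusion of $O$.

**Theorem A.** Assume (H1). Let $O,O'$ be nondegenerate $I$-orbits in $LX$.

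1. Every $I$-equivariant complex on $LX$ that is pure of weight $0$ has pure stalks at all nondegenerate loops. Both $j_{O'}^*\mathrm{IC}(O,\mathcal L)$ and $j_{O'}^!\mathrm{IC}(O,\mathcal L)$ have pure stalks.
2. Assume also (H2). Then the stalks of these two complexes are Tate and vanish in odd degrees.

The same holds for orbits of any parahoric subgroup, in particular for $G[[t]]$-orbits in $X((t))$.

Let $\mathbf M$ be the $\mathbb Z[q^{\pm1}]$-module of formal sums, with bounded support, of the classes $m_{O,\mathcal L}=[j_{O!}\mathcal L]$ for nondegenerate $O$. As in [CY1], Frobenius eigenvalues are taken modulo roots of unity. For homogeneous $X$ the sums are finite.

**Corollary B.** Assume (H1) and (H2). Convolution makes $\mathbf M$ a module over the affine Hecke algebra. On the nondegenerate locus,
$$[\mathrm{IC}(O,\mathcal L)]=\sum P_{O',\mathcal L';O,\mathcal L}\,m_{O',\mathcal L'},\qquad P_{O',\mathcal L';O,\mathcal L}=\sum_i[\mathcal H^{2i}\mathrm{IC}(O,\mathcal L)|_{O'}:\mathcal L']\,q^i\in\mathbb Z_{\ge0}[q].$$

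**Theorem C.** Let $Y$ be a locally linear spherical $G$-variety over $k$, for example $G/H$ for any spherical subgroup $H$ and any $p$. The IC complexes of $B$-orbit closures in $Y$, with any irreducible equivariant local system, have pure Tate stalks and costalks, which vanish in odd degrees.

By the usual reduction modulo $p$ [BBD, §6], the odd vanishing in Theorem C also holds for complex spherical homogeneous spaces.

Theorem A contains the purity and parity theorems of [CY1] and [CY2]. It also covers all components for disconnected stabilizers, all non-symmetric affine spherical homogeneous spaces, all spherical modules, and twists of higher order, subject to Proposition 1. I do not treat singular $X$, or the Whittaker and metaplectic coefficients of [TY]. Nor do I extend the algorithm of [CY1] for computing the polynomials.

### 1.4 Method

The proof has three steps.

- Purity of the stalks of *all* pure complexes passes from an orbit to the orbits below it in the weak order (§4).
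- Every nondegenerate orbit lies below a "dominant" orbit, up to an element of length zero (§3). Dominant orbits have contracting slices (§6).
- The $*$-extensions from dominant orbits are Hecke translates of complexes coming from finite-dimensional spherical varieties. This gives the Tate property (§§5, 7).

Several ingredients are classical. The contraction argument comes from [KL, Sp1], and the $\mathbb P^1$-fibrations from [LV, MS]. The generic orbit argument in §3 adapts the finiteness argument of Matsuki and Knop [Kn]. The slices resemble the Zastava models of [SW]. For the principle that pure and Tate imply even, see [Vi].

## 2. Preliminaries

We repeatedly use *tame lifting*. Along a smooth morphism, the lifts across a square-zero thickening of an affine scheme form an affine space over $k$. A finite group of order prime to $p$ acting on the situation therefore fixes some lift.

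### 2.1 The hypotheses

*Proof of Proposition 1.* For $\sigma'\in(T^\sigma)^\circ\sigma$, the group $G_1=(G^{\sigma'})^\circ$ is reductive with Borel subgroup $B_1=(B^{\sigma'})^\circ$, and $X^{\sigma'}$ is smooth. By (H1), the map $\mathfrak b\to T_zX$ is surjective for $z\in X^\circ$, and $\mathfrak g\to T_zX$ is surjective for $z\in X^\bullet$. At a fixed point these maps remain surjective on $\sigma'$-invariants. So each component in (H2) is spherical for $G_1$, and it is homogeneous if $X$ is. A homogeneous spherical variety is locally linear, with $E=0$. This proves (a).

For (b), take a minimal $\theta$-split parabolic $NM$. Then $[M,M]\subset K$, the orbit $NMK/K$ is open and separable, and $NM\cap K=M\cap K$ [HW, §4]. For a $\theta$-stable maximal torus $T\subset M$, the group $T\cap K$ is smooth because $p\ne2$. This gives (H1), which is independent of the choice of $(B,T)$ by conjugacy.

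For (c), recall the local structure theorem in characteristic zero ([BLV]; [Ti, Theorem 15.17]). The open $B$-orbit of any $G$-orbit has a $B$-stable neighbourhood $N\times Z$. Here $NM$ is a standard parabolic and $Z$ is an affine spherical $M$-variety, whose closed orbit $Mz$ lies in the given $G$-orbit and is fixed pointwise by $[M,M]$. For the open $G$-orbit this is (H1).

If the variety is smooth, Luna's slice theorem gives $Z\cong M\times^{M_z}E$ [KVS, Corollary 2.2]. Hence $N\times Z\cong B\times^{B_z}E$. So every smooth complex spherical variety is locally linear.

Finally, embed $G$ and $X$ in representations of the diagonalizable group $(T^\sigma)^\circ\times\langle\sigma\rangle$. The fixed loci of $\sigma'$ depend only on which weights are trivial on $\sigma'$. Thus finitely many fixed-point schemes occur. Each of their components meeting $X^\circ$ has finitely many orbits, so all the required isomorphisms spread out simultaneously. ∎

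Except in §5, we assume (H1) from now on.

**Lemma 2.** We may choose $x_0$ so that $M$, $N$, $T_0$ and $A=Tx_0$ are $\sigma$-stable.

*Proof.* Put $U_M=U\cap M$. The stabilizer of $x_0$ in $B$ is $T_0U_M$, and it is $B$-conjugate to its image under $\sigma$. Projecting to $T$ and to the simple root groups shows that $T_0$ and $M$ are $\sigma$-stable. Hence so is $N$.

Put $M_0=T_0[M,M]$ and $C=N(k)^{M_0}$. The map $c\mapsto Tcx_0$ identifies $C$ with the set of $T$-orbits in $(X^\circ)^{M_0}$. Write $\sigma x_0=nax_0$, with $n\in C$ and $a\in T$. Then $\sigma$ acts on this set by $c\mapsto a^{-1}\sigma(c)na$.

For suitable $q$ this is an affine transformation, of order dividing $r$, of the finite $p$-group $C\cap N(\mathbb F_q)$. By Glauberman's lemma on coprime actions it has a fixed point $c$. Replace $x_0$ by $cx_0$, which still satisfies (H1). ∎

Thus $X^\circ=N\times A$, compatibly with $\sigma$.

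### 2.2 Loop groups and sheaves

The spaces $LG$ and $LX$ are the ordinary loop spaces of forms of $G$ and $X$ over $k((t^r))$. We use the following facts from Bruhat–Tits theory [PR, §§7–8 and Appendix].

- Each simple affine reflection $s$ gives a parahoric $P_s\supset I$ with $I\backslash P_s\cong\mathbb P^1$.
- Elements $\omega$ of length zero have representatives $\dot\omega$ normalizing $I$. Together with $I$ and the $P_s$, they generate $LG(K)$ for every algebraically closed $K\supset k$.
- If $w=\omega s_n\cdots s_1$ is reduced, then $IwI\cong\dot\omega\,Is_nI\times^I\cdots\times^IIs_1I$.

Embed $X$ as a closed subvariety of a representation $V$ of $G\rtimes\langle\sigma\rangle$. A *bounded piece* of $LX$ is its intersection with a lattice in $LV$. For each parahoric, the bounded pieces stable under it are cofinal.

By Drinfeld's theorem [D, Theorem 6.3], a bounded piece $Y$ is *locally nice*. This means that it is covered by finitely many *charts*: finitely presented étale maps $Z\times\mathbb A^\infty\to Y$ with $Z$ of finite type.

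We use the sheaf theory of [BKV] and [CY1, Appendix A]. Complexes are constructible and supported on bounded pieces. In a chart, every complex, constructible subset or finitely presented morphism comes from $Z$, after replacing $Z$ by some $Z\times\mathbb A^n$. The functors attached to finitely presented morphisms are computed on these models. In particular, constructible subsets are determined by their $k$-points. A complex is *pure* if its models are pure of weight $0$.

**Lemma 3.** Let $f:Y'\to Y$ be a morphism of locally nice schemes that has the infinitesimal lifting property for local Artin $k$-algebras at $y'\in Y'(k)$. Then $f^*\mathcal F$ is pure near $y'$ if and only if $\mathcal F$ is pure near $f(y')$. In particular, purity does not depend on the charts.

*Proof.* Choose charts over which $f$ lifts to $Z'\times\mathbb A^\infty\to Z\times\mathbb A^\infty$. After enlarging $Z'$, this induces $Z'\to Z$. It suffices to show that this map is smooth at the image of $y'$.

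Extend an Artinian point of $Z'$ to the chart, using the $\mathbb A^\infty$-coordinates of $y'$. Any infinitesimal lift of its image in $Z$ extends to a lift of its image in $Z\times\mathbb A^\infty$. Lift this along $f$ and project to $Z'$. This verifies the infinitesimal criterion. ∎

**Lemma 4.** Let $Q$ be a parahoric and $x$ a nondegenerate $k$-point of a $Q$-stable bounded piece. For $n\gg0$, the orbit $Qx\cong Q/Q_x$ is the preimage of the orbit of the $n$-jet of $x$. In particular it is finitely presented and locally closed.

*Proof.* By (H1), the orbit map at $x$ is smooth over $k((t^r))$. The implicit function theorem gives a section on a small ball around $x$, given by convergent power series. These can be evaluated on loops with coefficients in any $k$-algebra $R$. So for $n\gg0$, every $R$-point with the same $n$-jet as $x$ lies in $Q(R)x$. ∎

By shrinking the ball, the section can be made to take values in any given congruence subgroup. So equivariant sheaves on $Qx$ are local systems with finite monodromy, pulled back from an orbit of jets. By homogeneity, the reduced models of $Qx$ in charts are smooth. Generic base change and homogeneity also give:

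**(BC)** If $f$ is a finitely presented equivariant morphism to an orbit and $\mathcal F$ is equivariant, the stalks of $f_*\mathcal F$ are the cohomology of the fibres of $f$.

In a chart, $\mathrm{IC}(O,\mathcal L)$ means the sum of the IC complexes of the irreducible components of $\overline O$, each normalized to be $\mathcal L$ in degree $0$ generically. Globally, it is the pushforward of the intermediate extension on the normalization of $\overline O$. For locally equidimensional $\overline O$ this is the usual definition. The complex is equivariant, and it is pure by Gabber's theorem [BBD, §5.3].

**Lemma 5.**

(a) Let $Q$ be a connected linear algebraic group. Let $Q\rtimes\mathbb G_m$ act on a variety on which $Q$ is transitive. Every $Q$-equivariant local system is $Q\rtimes\mathbb G_m$-equivariant once $\mathbb G_m$ acts through a suitable positive power.

(b) Let $\mathbb G_m$ contract an affine scheme $S$ of finite type to a point $x$. Suppose the cohomology sheaves of $\mathcal F$ are filtered by sheaves equivariant for a positive power of the action. Then $R\Gamma(S,\mathcal F)\cong\mathcal F_x$. If $\mathcal F$ is pure, so is $\mathcal F_x$.

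*Proof.* (a) The stabilizer of a point $x$ surjects onto $\mathbb G_m$. So it contains a cocharacter projecting to $c\mapsto c^d$ for some $d\geq1$. When $\mathbb G_m$ acts through its $d$-th power, the stabilizer is $Q_x\rtimes\mathbb G_m$, which has the same component group as $Q_x$.

(b) Restriction to $x$ is an isomorphism for equivariant sheaves [Sp1], hence for $\mathcal F$ by dévissage. If $\mathcal F$ is pure, the source has weights $\ge0$ and the target has weights $\le0$ [BBD, 5.1.14]. ∎

## 3. Ascending to dominant orbits

For $\lambda\in X_*(T/T_0)^\sigma$, put $A_\lambda=\{a\in A:\sigma a=\lambda(\zeta)a\}$. If $a\in A_\lambda(k)$, then $t^\lambda a\in LX(k)$.

Since $T_0$ is smooth and $p\nmid r$, the cocharacter $\lambda$ lifts to some $\nu\in X_*(T)^\sigma\otimes\mathbb Z_{(p)}$. Call $t^\lambda a$, and its $I$-orbit, *dominant* if $\nu$ can be chosen dominant.

Let $R$ be a domain and $y\in LA(R)$. Then $y=t^\lambda y_+$ with $y_+\in A(R[[t]])$ and $y_+(0)\in A_\lambda(R)$. Choose a $k$-point $a$ in the component of $A_\lambda$ containing the image of $y_+(0)$. Then
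$$y\in (L^+T)^\circ\, t^\lambda a\quad\text{at every geometric point of }\operatorname{Spec}R.\tag{1}$$
Indeed, the components of $A_\lambda$ are $(T^\sigma)^\circ$-orbits, and tame lifting applies to $T\to T/T_0$.

Write $O\nearrow O'$ if $O'$ is a dense $I$-orbit in $P_sO$ for some $s$.

**Proposition 6.**

(a) Every nondegenerate $P_s$-orbit is a finite union of $I$-orbits, one of which is dense.

(b) For every nondegenerate orbit $O$ there are a chain $O=O_0\nearrow\cdots\nearrow O_n$ and an element $\omega$ of length zero such that $\dot\omega O_n$ is dominant.

(c) A quasi-compact open subset of the nondegenerate locus of a bounded piece is covered by finitely many $I$-orbits.

*Proof.* A *family* is a morphism $\phi:Z\to LX$ from an irreducible affine variety whose $k$-points map to nondegenerate loops. It *has generic orbit* $O$ if $\phi^{-1}(O)$ contains a dense open set.

Using a section of $IwI\to I\backslash IwI$, define the family
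$$\phi^w:(I\backslash IwI)\times Z\to LX,\qquad (Ig,z)\mapsto g\phi(z).$$
The orbit of each value does not depend on the section.

*Step 1. For suitable $\mu$, the family $\phi^{t^\mu}$ has a generic orbit, and that orbit is dominant.*

The ring $R=k[I\times Z]$ is a domain. Let $\psi(g,z)=g\phi(z)\in LX(R)$. Choose a $B$-eigenfunction $f$ with $X^\circ=\{f\ne0\}$. Orbits of $I$ are $t$-adically open by Lemma 4, hence Zariski dense, so $f(\psi)\neq0$ in $R((t))$.

Invert the leading coefficient of $f(\psi)$ to obtain a domain $R'$. Then
$$\psi=(n,y)\in LN(R')\times LA(R').$$
Choose $\lambda$ and $a$ for $y$ as in (1). Take $\mu\in rX_*(T)^\sigma$ with all $\langle\alpha,\mu\rangle$ large for $\alpha>0$. Then $t^\mu nt^{-\mu}\in L^+N(R')$, and $t^{\lambda+\mu}a$ is dominant. By (1),
$$t^\mu g\phi(z)\in I\,t^{\lambda+\mu}a$$
on a dense open subset of $I\times Z$. This proves Step 1.

*Step 2. If $\phi^s$ has generic orbit $O'$, then $P_sO'$ is a finite union of $I$-orbits with $O'$ dense, and $\phi$ has a generic orbit $O\subset P_sO'$.*

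For $z$ in a dense open subset of $Z$, all but finitely many points $Ig\in I\backslash P_s$ satisfy $g\phi(z)\in O'$. Hence $P_s\phi(z)=P_sO'$ consists of the dense orbit $O'$ and finitely many others. Their preimages in $Z$ are constructible by Lemma 4, so one of them contains a dense open set.

*Step 3.* Write $t^\mu=\omega s_n\cdots s_1$ in reduced form. On orbits, $\phi^{t^\mu}$ agrees with $\dot\omega(\cdots(\phi^{s_1})\cdots)^{s_n}$. By Step 1 and repeated use of Step 2, every family has a generic orbit, and this orbit starts a chain as in (b). Taking $Z$ to be a point gives (b). For the same $\phi$, the family $\phi^s$ also has a generic orbit, so Step 2 gives (a).

For (c), let $K\supset k$ be algebraically closed. Every nondegenerate $K$-point has an $I(K)$-translate in $LX^\circ(K)$. By (1), it is $LG(K)$-conjugate to a $k$-point. By (a) and Lemma 4, the union of the subschemes $Ix$, over all nondegenerate $k$-points $x$, is stable under the $P_s(K)$ and the $\dot\omega$. So these constructible sets cover all scheme-theoretic points of the nondegenerate locus. Compactness of the constructible topology gives (c). ∎

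Loop rotation preserves every nondegenerate orbit. Indeed, by (c) the rotations of a given loop meet finitely many orbits, and the divisible group $k^\times$ acts trivially on a finite set.

## 4. Descending along a projective line

In this section $(Q,P)$ is one of two things: the pair $(I,P_s)$ acting on $LX$, or a Borel subgroup and a minimal parabolic acting on a spherical variety. In the first case we consider only nondegenerate orbits. We call a complex *Tate* if its stalks on all the orbits considered are Tate.

Every $P$-orbit $W$ has a dense $Q$-orbit $O'$. This follows from Proposition 6 in the first case, and from the finiteness of Borel orbits [Kn] in the second.

Let $Y$ be the spherical variety, or a sufficiently large $P$-stable bounded piece. Let $\pi:Q\backslash Y\to P\backslash Y$ be the natural $\mathbb P^1$-fibration, and put $\Theta=\pi^*\pi_*$. Over $Y$, the map $\pi$ is the projection $P\times^QY\cong(P/Q)\times Y\to Y$. By Lemma 3 and Deligne's theorem on proper direct images, **$\Theta$ preserves purity**.

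Fix $x\in W$, and identify the fibre of $\pi$ over $x$ with $Q\backslash P=\mathbb P^1$. Let $\Omega\subset\mathbb P^1$ be the open set corresponding to $O'$. The points of $\mathbb P^1\setminus\Omega$ represent all the other $Q$-orbits in $W$. For a $Q$-equivariant complex $\mathcal F$ there is a triangle
$$R\Gamma_c(\Omega,\mathcal F)\to(\Theta\mathcal F)_x\to\bigoplus_{b\in\mathbb P^1\setminus\Omega}\mathcal F_b\xrightarrow{+1}.\tag{2}$$
Since $\Theta\mathcal F$ is $P$-equivariant, its stalks at all points of $W$ are isomorphic.

**Lemma 7.** Let $\mathcal L$ be an equivariant local system on $O'$, with stalk $E$. If $E$ is Tate, so are $R\Gamma(\Omega,\mathcal L)$ and $R\Gamma_c(\Omega,\mathcal L)$. If $\Omega\ne\mathbb P^1$ and $E$ has weight $i$, then $H^0_c=0$, $H^1_c$ has weight $i$, and $H^2_c$ has weight $i+2$.

*Proof.* The stabilizer $P_x$ acts transitively on $\Omega$. Its action on $(\Omega,\mathcal L)$ factors through an algebraic group. Let $D$ be the reduced identity component of that group, so that $D$ is also transitive on $\Omega$.

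For $b\in\Omega$, the local system becomes constant on the finite cover $\widetilde\Omega=D/D_b^\circ$. This is a homogeneous curve under a connected linear group, so it is $\mathbb P^1$, $\mathbb A^1$ or $\mathbb G_m$. The cohomology of $\mathcal L$, with or without supports, is a summand of the corresponding cohomology of $\widetilde\Omega$ tensored with $E$. ∎

**Lemma 8 (descent of purity).** If every pure $Q$-equivariant complex has pure stalks on $O'$, then every such complex has pure stalks on all of $W$.

*Proof.* We may assume $\Omega\neq\mathbb P^1$. Let $\mathcal F$ be pure. Then $\Theta\mathcal F$ is pure. So it has pure stalks on $O'$, and hence at $x$. By (2), the sequence
$$H^i(\Theta\mathcal F)_x\to\bigoplus_bH^i(\mathcal F_b)\to H_c^{i+1}(\Omega,\mathcal F)$$
is exact. The left term has weight $i$.

The right term is built from subquotients of $H^1_c(\Omega,\mathcal H^i\mathcal F)$ and $H^2_c(\Omega,\mathcal H^{i-1}\mathcal F)$. By the hypothesis and Lemma 7, these have weights $i$ and $i+1$. Thus $H^i(\mathcal F_b)$ has weights $\ge i$. It has weights $\le i$ because $\mathcal F$ is pure. ∎

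Triangle (2) and Lemma 7 also give the following at once.

**Lemma 9.** Suppose $\mathcal F$ is Tate on $O'$. Then $\mathcal F$ is Tate on $W$ if and only if $\Theta\mathcal F$ is Tate on $O'$. In particular, $\Theta$ preserves Tate complexes.

We need two more formulas. For a local system $\mathcal L$ on a $Q$-orbit $O\subset W$, smooth base change gives
$$\Theta(j_{O*}\mathcal L)=j_{W*}\mathcal K,\tag{3}$$
where $\mathcal K$ is $P$-equivariant on $W$. By (BC), the stalk of $\mathcal K$ is the cohomology of $\mathcal L$ on the part of $\mathbb P^1$ corresponding to $O$. So $\mathcal K$ is Tate if $\mathcal L$ is.

The orbits $O\neq O'$ in $W$ are disjoint smooth divisors. Hence a $P$-equivariant local system $\mathcal M$ on $W$ has a Gysin triangle
$$\bigoplus_{O\ne O'}j_{O*}(\mathcal M|_O)(-1)[-2]\to j_{W*}\mathcal M\to j_{O'*}(\mathcal M|_{O'})\xrightarrow{+1}.\tag{4}$$

Call an orbit $O$ *good* if $j_{O*}\mathcal L$ is Tate for every Tate equivariant local system $\mathcal L$ on $O$.

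**Lemma 10.** If $O'$ is good, then every $Q$-orbit in $W$ is good.

*Proof.* We first show, by induction on $i$, that $\mathcal H^i(j_{W*}\mathcal M)$ is Tate for every Tate $P$-equivariant local system $\mathcal M$ on $W$. This is trivial for $i<0$.

Apply (3) to $\mathcal M|_{O'}$. The complex $j_{W*}\mathcal K$ is Tate, by the hypothesis and Lemma 9. Since $\mathcal M$ is constant on the connected curve $\Omega$, we have $\mathcal H^0\mathcal K=\mathcal M$. So there is an exact sequence
$$\mathcal H^{i-1}(j_{W*}\tau_{\ge1}\mathcal K)\to\mathcal H^i(j_{W*}\mathcal M)\to\mathcal H^i(j_{W*}\mathcal K).$$
The sheaves $\mathcal H^m\mathcal K$ are Tate $P$-equivariant local systems, so the left term is Tate by induction. This completes the induction.

By (4), $j_{O*}(\mathcal M|_O)$ is Tate for every $O\ne O'$. For $x\in O$, the group $Q_x$ has finite index in $P_x$. So every Tate equivariant $\mathcal L$ on $O$ is a summand of $\mathcal M|_O$, where $\mathcal M$ is the induced local system. ∎

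The last lemma of this section passes from $*$-extensions to IC complexes.

**Lemma 11.**

(a) If all pure equivariant complexes have pure stalks, then the $*$- and $!$-restrictions of every $\mathrm{IC}(O,\mathcal L)$ to orbits have pure stalks.

(b) If moreover all orbits are good, these stalks are Tate and vanish in odd degrees.

*Proof.* In a chart, the Verdier dual of the summand of $\mathrm{IC}(O,\mathcal L)$ belonging to a $d$-dimensional component is the corresponding summand of $\mathrm{IC}(O,\mathcal L^\vee)(d)[2d]$. Orbits are smooth, and the operation $(m)[2m]$ preserves purity, parity and the Tate property. So it suffices to treat $*$-restrictions. Part (a) follows.

For (b), work on a $Q$-stable open set with finitely many orbits. In the loop case, such sets cover the nondegenerate locus by Proposition 6(c).

Let $\mathcal F$ be a Tate equivariant complex, and let $O$ be an orbit open in its closed support. The cone of $\mathcal F\to j_{O*}j_O^*\mathcal F$ is Tate and has smaller support. So the Tate complexes are generated, under shifts and cones, by the $j_{O*}\mathcal L$ with $\mathcal L$ Tate. It follows that $u_*$ preserves Tate complexes for every inclusion $u$ of $Q$-stable open sets.

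Deligne's construction obtains $\mathrm{IC}(O,\mathcal L)$ by adding one orbit at a time, applying $u_*$, and truncating along the new orbit. In a chart this is done on each component. The cohomology sheaves along the new orbit are locally constant, by equivariance. So each new stalk of the IC complex injects into the stalk of $u_*$ of the previous stage. By induction all stalks are Tate.

A Tate module has only even weights. A pure Tate complex therefore has no odd cohomology. ∎

## 5. The finite-dimensional theorem

**Proposition 12.** On a locally linear spherical variety, every pure $B$-equivariant complex has pure stalks, and every $B$-orbit is good.

Together with Lemma 11, this proves Theorem C.

*Proof.* If a $B$-orbit $O$ is dense in $PO$ for every minimal parabolic $P$, then $\overline O$ is $G$-stable. So every $B$-orbit ascends, by steps $\nearrow$, to an orbit $Bz$ that is open in $Gz$.

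Let $B\times^{B_z}E$ be the given neighbourhood of $z$. Up to a universal homeomorphism, we may replace $B_z$ by its reduced subgroup. Then $B\times E\to B\times^{B_z}E$ is smooth. So restriction of equivariant complexes to $E$ preserves purity and commutes with $j_{O*}$.

Scalar multiplication on the bundle commutes with $B$, so it preserves each of the finitely many $B$-orbits. By Lemma 5, $\mathcal F_z=R\Gamma(E,\mathcal F)$ for every equivariant $\mathcal F$, and this stalk is pure when $\mathcal F$ is. Lemma 8 now gives the first assertion.

Let $\mathcal C$ be the triangulated category generated by all $j_{O*}\mathcal L$ with $\mathcal L$ Tate. By (3) and (4), it is stable under every $\Theta$. Also
$$(j_{O*}\mathcal L)_z=R\Gamma(O\cap E,\mathcal L).$$
The set $O\cap E$ is empty or a single $B_z$-orbit, say that of $y$. The local system is constant on the finite cover $B_z/B_y^\circ$. Each component of this cover is homogeneous under a connected solvable group, so it is isomorphic to some $\mathbb G_m^a\times\mathbb A^b$ [Ro]. Hence the stalk is Tate.

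Thus all objects of $\mathcal C$ are Tate on each orbit $Bz$. Since $\mathcal C$ is stable under the functors $\Theta$, Lemma 9 carries this down to every orbit. ∎

## 6. Purity on loop spaces

### 6.1 Making a dominant loop constant

Let $x=t^\lambda a$ be dominant, with dominant lift $\nu$. Choose $e$ prime to $p$ such that $e\nu$ is integral. Put $\tau^e=t$, and choose a primitive $er$-th root of unity $\xi$ with $\xi^e=\zeta$. Set
$$\sigma'=(e\nu)(\xi)^{-1}\sigma\in(T^\sigma)^\circ\sigma.$$
Write $L'$ for loops in the variable $\tau$ twisted by $(\sigma',\xi)$. The substitutions
$$y\mapsto(e\nu)(\tau)^{-1}y(\tau^e),\qquad g\mapsto(e\nu)(\tau)^{-1}g(\tau^e)(e\nu)(\tau)$$
identify $(LG,LX)$ with $(L'G,L'X)$. They send $x$ to the constant loop $a\in(X^\circ)^{\sigma'}$.

Let $J$ be the standard Iwahori subgroup of $L'G$, and put $\Gamma=J\cap L'B=(L'^+B)^\circ$. We regard both as subgroups of $LG$. Since $\nu$ is dominant, inspection of root coordinates gives
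$$\Gamma\subset I,\qquad I\cap LU^-\subset J.$$
The Iwahori factorization then gives
$$I\cap J=(I\cap LU^-)\,\Gamma,\qquad (I\cap J)\backslash I=(\Gamma\cap LU)\backslash L^+U.\tag{5}$$

### 6.2 The slice

Let $\mathcal F$ be a pure $I$-equivariant complex. Choose $Y=LX\cap t^{-n}V[[t]]$ containing $x$ and the support of $\mathcal F$. In the $\tau$-coordinates, define
$$S^\infty(R)=\{y\in X(R[\tau^{-1}]):y(\xi\tau)=\sigma'y(\tau),\ y(\infty)=a\},\qquad S=S^\infty\cap Y.$$
The degree in $\tau^{-1}$ is bounded on $S$, so $S$ is affine of finite type. Its points are nondegenerate because $a\in X^\circ$.

The action $\rho_c\,y(\tau)=y(c^{-1}\tau)$ contracts $S$ to $x$. In the original coordinates it is $y(t)\mapsto(e\nu)(c)\,y(c^{-e}t)$. So it is a cocharacter of the semidirect product of $I$ with loop rotation.

**Lemma 13.** The action map $I\times S\to Y$ has the infinitesimal lifting property at $(1,y)$ for every $y\in S(k)$.

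*Proof.* Consider the vector bundle $y^*T_X$ on $\mathbb P^1\setminus\{0\}$. The infinitesimal action $\mathfrak b\otimes\mathcal O\to y^*T_X$ is surjective at $\infty$, hence generically. So $\mathfrak b[[\tau]]\cdot y$ is a lattice in the space $\mathcal T$ of sections of $y^*T_X$ over $k((\tau))$.

Use this lattice to extend $y^*T_X$ to a vector bundle $\mathcal E$ on $\mathbb P^1$. The map $\mathfrak b\otimes\mathcal O_{\mathbb P^1}\to\mathcal E$ has torsion cokernel. Since $H^1(\mathbb P^1,\mathcal O(-1))=0$, we get $H^1(\mathbb P^1,\mathcal E(-\infty))=0$. This says that
$$\mathfrak b[[\tau]]\oplus H^0(\mathbb P^1\setminus\{0\},\mathcal E(-\infty))\to\mathcal T$$
is surjective. Taking invariants under the cyclic group of order $er$ gives
$$T_yLX=\operatorname{Lie}(\Gamma)\cdot y+T_yS^\infty.\tag{6}$$

Let $R\to R/\mathfrak a$ be a small extension of local Artin $k$-algebras. Suppose $z\in Y(R)$ reduces to $\bar g\bar s$, where $(\bar g,\bar s)$ is centred at $(1,y)$. Lift $\bar g$ to $g\in I(R)$. By tame lifting along the ideal $\mathfrak a\tau^{-1}R[\tau^{-1}]$, lift $\bar s$ to $s\in S^\infty(R)$.

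The difference between $g^{-1}z$ and $s$ lies in $T_yLX\otimes\mathfrak a$. By (6) and the inclusion $\Gamma\subset I$, we can correct the two lifts so that $z=gs$. Then $s=g^{-1}z$ lies in $Y(R)$, hence in $S(R)$. ∎

*Proof of Theorem A(1).* The pullback of $\mathcal F$ to $I\times S$ is the pullback of $\mathcal F|_S$, by equivariance. By Lemmas 3 and 13, $\mathcal F|_S$ is pure.

The scheme $S$ meets finitely many orbits, and each is stable under loop rotation. Apply Lemma 5(a) to their orbits of jets. It shows that the cohomology sheaves of $\mathcal F|_S$ are filtered by sheaves equivariant for a power of $\rho$. By Lemma 5(b), $\mathcal F_x$ is pure.

So all pure equivariant complexes have pure stalks on dominant orbits. This property of an orbit is invariant under the elements $\dot\omega$, since they normalize $I$. By Proposition 6(b) and Lemma 8, it holds for every nondegenerate orbit. Lemma 11(a) gives the assertion on IC complexes. ∎

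## 7. The Tate property on loop spaces

Assume (H2), and keep the notation of §6.1.

**Proposition 14.** Every dominant orbit $O=Ix$ is good.

*Proof.* Let $\mathcal L$ be a Tate equivariant local system on $O$.

*Step 1. The orbit $Jx$ lies in $O$, and $j_{Jx*}(\mathcal L|_{Jx})$ is $J$-equivariant and Tate.*

Put $B_1=(B^{\sigma'})^\circ$. The arc space $L'^+X$ is a bounded piece of $LX$, so it is closed. By tame lifting, the evaluation map
$$\mathrm{ev}:L'^+X\to X^{\sigma'}$$
is an inverse limit of torsors under vector bundles. Tame lifting along the smooth orbit map $B\to X^\circ$ gives
$$\Gamma x=Jx=\mathrm{ev}^{-1}(B_1a).$$
In particular $Jx\subset O$.

The map $\Gamma_x\to(B_1)_a$ is surjective, as constant loops show. Its kernel is the first congruence subgroup of $L'^+(B_a)$. This kernel is connected because $B_a=T_0U_M$ is smooth. Hence
$$\mathcal L|_{Jx}=\mathrm{ev}^*\mathcal L_1$$
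for a Tate $B_1$-equivariant local system $\mathcal L_1$ on $B_1a$.

By smooth base change,
$$\mathcal G:=j_{Jx*}(\mathcal L|_{Jx})=\mathrm{ev}^*(j_{B_1a*}\mathcal L_1),$$
extended by zero from $L'^+X$. This complex is $J$-equivariant. It is Tate by (H2) and Proposition 12, applied to the component of $X^{\sigma'}$ containing $a$.

*Step 2. Averaging from $J$ to $I$ preserves Tate complexes.*

Let $m:I\times^{I\cap J}LX\to LX$ be the action map, and let $\widetilde{\mathcal G}$ be the complex induced by $\mathcal G$ on its source. Write $J=\dot wI\dot w^{-1}$. Then
$$m_*\widetilde{\mathcal G}=\nabla_w(\dot w^{-1}\mathcal G),$$
where $\nabla_w$ denotes $*$-convolution along $IwI\times^ILX\to LX$.

The functor $\nabla_w$ is a composition of functors $\nabla_s$ and a translation by some $\dot\omega$. The decomposition $P_s=I\sqcup IsI$ gives a Gysin triangle
$$\mathcal F(-1)[-2]\to\Theta\mathcal F\to\nabla_s\mathcal F\xrightarrow{+1}.$$
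By Lemma 9, each $\nabla_s$ preserves Tate complexes. Hence $m_*\widetilde{\mathcal G}$ is Tate.

*Step 3. We have $m_*\widetilde{\mathcal G}=j_{O*}\mathcal L$.*

Let $f:I\times^{I\cap J}Jx\to O$ be the restriction of $m$. The group $I\cap J$ is connected by (5). So the two $(I\cap J)$-equivariant structures on $\mathcal L|_{Jx}$, coming from $I$ and from $J$, agree. Therefore
$$m_*\widetilde{\mathcal G}=j_{O*}f_*f^*\mathcal L.$$

By (5), the fibre of $f$ over $x$ is
$$\{u\in(\Gamma\cap LU)\backslash L^+U:\ ux\in\Gamma x\}.$$
Suppose $ux=\gamma hx$ with $\gamma\in\Gamma\cap LU$ and $h\in(L^+T)^\circ$. Comparing $A$-components in $X^\circ=N\times A$ gives $hx=x$. So $\gamma^{-1}u$ fixes $x$, which means that it lies in $LU_M$. Conversely, $L^+U_M$ fixes $x$.

Thus the reduced fibre is a single orbit of the connected pro-unipotent group $L^+U_M$, and so it is an affine space. By (BC), the adjunction map $\mathcal L\to f_*f^*\mathcal L$ is an isomorphism. With Step 2, this shows that $j_{O*}\mathcal L$ is Tate. ∎

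*Proof of Theorem A(2).* Goodness is invariant under the elements $\dot\omega$. By Proposition 14, Proposition 6(b) and Lemma 10, every nondegenerate orbit is good. Now apply part (1) and Lemma 11(b).

Finally, every parahoric is conjugate to one containing $I$. A nondegenerate orbit of such a parahoric is irreducible, and it is a finite union of $I$-orbits by Proposition 6(c). Its IC complexes are therefore sums of IC complexes of its dense $I$-orbit. This gives the parahoric case. ∎

*Proof of Corollary B.* The affine Hecke algebra is generated by the elements $T_s+1$ and $T_\omega$. These act by $\Theta$ and by translation. Both preserve Tate complexes, by Lemma 9. The coefficient of an orbit in the result depends on only finitely many orbits, so the action extends to formal sums. Hence $\mathbf M$ is a module.

By Theorem A, the odd cohomology sheaves of $\mathrm{IC}(O,\mathcal L)$ vanish on the nondegenerate locus, and all Frobenius eigenvalues on $\mathcal H^{2i}$ equal $q^i$ up to roots of unity. This is the stated formula. ∎
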